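\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A'}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryA}{Corollary of theorems A and A'}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\epf}{\hfill$\Box$\vskip0.2truecm}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Infinitely many homotopically unbounded basins when the rotation set varies}
\end{center}
\begin{center}
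Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm

\begin{abstract}
Addas-Zanata and Koropecki proved that when a rational vector enters the rotation set of a generic family of torus diffeomorphisms, and the rotation sets have interior, some members of the family have a periodic sink or source with that rotation vector whose basin is unbounded in the universal covering. Our first main result shows that any variation of a rotation set with interior has a much stronger effect. For a residual subset of an interval of parameters, every rational vector in the interior of the rotation set is the rotation vector of infinitely many sinks or sources with unbounded basins. This holds for $C^r$-generic families, $r\geq 2$, and also in higher genus in the presence of a saddle with a full mesh. The proof rests on a fact that needs no genericity: along a path of such diffeomorphisms, the rotation set cannot change unless a homoclinic tangency occurs. Our second main result answers a question of the same authors. On every closed orientable surface of positive genus, every irrational number is the prime ends rotation number of a maximal, homotopically unbounded, invariant disk of a $C^\infty$ diffeomorphism.
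\end{abstract}
\end{titlepage}

\section{Introduction}

Let $S$ be a closed orientable surface of positive genus. An open topological disk in $S$ is \emph{homotopically unbounded} if its lifts to the universal covering are unbounded. For an area-preserving map of the torus whose rotation set has interior, no periodic disk is of this kind \cite{KT,A1}. Addas-Zanata and Koropecki \cite{AK} found that without an invariant area such disks are tied to the growth of the rotation set.

Write $\diff^r_0(S)$ for the space of $C^r$ diffeomorphisms isotopic to the identity, and $\rho(\wt f)$ for the rotation set of a lift $\wt f$ (see Section \ref{sec:rot}). The first main theorem of \cite{AK} concerns a $C^r$-generic family $(f_t)$ in $\diff_0^r(\T^2)$, $r\geq 2$, all of whose rotation sets have interior. It says that if a rational vector $\rho$ passes from the complement of the rotation set to its interior, then for an open interval of parameters there is a sink or source with rotation vector $\rho$ and homotopically unbounded basin.

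Our first result weakens the hypothesis. It also replaces one basin by infinitely many, and one rotation vector by all rational interior vectors at once.

\begin{theoremA}
Let $2\leq r\leq\infty$ and let $(f_t)_{t\in I}$ be a $C^r$-generic one-parameter family in $\diff^r_0(\T^2)$, with a lift $(\wt f_t)_{t\in I}$. Assume that $\rho(\wt f_t)$ is not constant and has nonempty interior for some $t$. Then there is an open interval $J\subset I$ such that, for $t$ in a residual subset of $J$,
\begin{itemize}
\item[$(*)$] the rotation set has nonempty interior, and every rational vector in its interior is the rotation vector of infinitely many hyperbolic periodic sinks or sources with homotopically unbounded basins.
\end{itemize}
Such intervals exist arbitrarily close to every parameter at which the rotation set has nonempty interior and is not locally constant.
\end{theoremA}

In higher genus we work, as in \cite{AK}, with the set $\FM^r(S)\subset\diff^r_0(S)$ of maps having a saddle with a \emph{full mesh}. Roughly, each lift of its unstable manifold crosses each lift of its stable manifold (see Section \ref{sec:mesh}). For $r\geq2$, the set $\FM^r(\T^2)$ consists of the maps whose rotation set has nonempty interior.

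\begin{theoremAp}
Let $S$ have genus larger than one, let $2\leq r\leq\infty$, and let $(f_t)_{t\in I}$ be a $C^r$-generic family in $\FM^r(S)$. Arbitrarily close to every parameter at which the rotation set is not locally constant, there is an open interval $J$ such that $(*)$ holds for $t$ in a residual subset of $J$.
\end{theoremAp}

The case $k=1$, $r\geq 2$ of the next statement recovers theorems A and A' of \cite{AK}.

\begin{corollaryA}
Consider a $C^r$-generic family in $\diff^r_0(\T^2)$ with $r\geq1$, or in $\FM^r(S)$ with $r\geq 2$. Let $t_0<t_1$, and let $\rho$ be a rational vector which is outside $\rho(\wt f_{t_0})$ and interior to $\rho(\wt f_{t_1})$. For each $k\geq1$ there is an open subinterval of $[t_0,t_1]$ on which $f_t$ has at least $k$ attracting or repelling periodic orbits with rotation vector $\rho$ and homotopically unbounded basins.
\end{corollaryA}

The basin in \cite{AK} is born in a saddle-node bifurcation. Ours come from homoclinic tangencies, which are supplied by the following result. It involves no genericity and no perturbation.

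\begin{theoremB}
Let $(f_t)_{t\in I}$ be any continuous path in $\FM^1(S)$. If its rotation set is not constant, then for some $t$ a saddle of $f_t$ with a full mesh has a homoclinic tangency.
\end{theoremB}

The closest earlier result is due to Addas-Zanata \cite{A2}. He found tangencies in $C^\infty$-generic area-preserving families on the torus, near a parameter where a rational vector becomes interior to the rotation set. Pujals and Sambarino \cite{PS} relate the variation of topological entropy to tangencies obtained by $C^1$ perturbation.

Theorems A and A' follow from a dichotomy in the space of diffeomorphisms.

\begin{theoremC}
For $2\leq r\leq\infty$ there is an open set $\mathcal N\subset\FM^r(S)$ such that:
\begin{enumerate}
\item the rotation set is locally constant on $\FM^r(S)\setminus\overline{\mathcal N}$;
\item a $C^r$-generic element of $\mathcal N$ satisfies $(*)$, with basins each of which remains unbounded under $C^1$-small perturbations.
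\end{enumerate}
\end{theoremC}

In particular, a $C^r$-generic map in $\FM^r(S)$ with finitely many sinks and sources has a locally constant rotation set.

A periodic open disk is \emph{maximally periodic} if no larger periodic open disk contains it. The second main theorem of \cite{AK} states that, generically, an unbounded maximally periodic disk with rational prime ends rotation number is a basin. The authors ask whether an unbounded invariant disk of a surface homeomorphism can have an irrational prime ends rotation number. They also leave this open for smooth maps of the torus whose rotation set has interior. The answer is yes in both cases.

\begin{theoremD}
For every closed orientable surface $S$ of positive genus and every irrational $\alpha$, some $f\in\FM^\infty(S)$ has an invariant, homotopically unbounded, maximally periodic open disk with prime ends rotation number $\alpha$ modulo $1$.
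\end{theoremD}

Thus the rationality hypothesis in \cite{AK} does not follow from smoothness, maximality and the presence of a full mesh. We do not decide whether it is automatic for generic maps.

Several of our tools have known sources. The use of a mesh to bound displacements and to build topological horseshoes comes from \cite{A1,AJ}. Extracting dynamics from finite pieces of a homoclinic tangle is the idea behind trellis theory \cite{Co}. The realization of rational vectors in a subshift follows Ziemian \cite{Zi}. Sinks near tangencies go back to Newhouse \cite{N1}. Tatjer and Sim\'o \cite{TS} and Shilin \cite{Sh} proved that their basins can capture the unstable manifold. We need to control the rotation vector too, so we prove a version of this by an area argument in the spirit of \cite{PT}. The local model for theorem D is inspired by the sliding states and the depinning transition of Frenkel--Kontorova chains \cite{BM,QW}. Planar basin boundaries with irrational prime ends dynamics were constructed by Walker \cite{Wa}.

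Section 2 collects definitions and quoted results. Section 3 describes the rotation set in terms of a mesh and of horseshoes. Section 4 contains the main technical result, which produces unbounded basins with a given rotation vector. Section 5 treats generic families, and Section 6 builds the model for theorem D. The main results are proved in Section 7.

\section{Preliminaries and auxiliary results}

\subsection{Notation and definitions}

We fix a Riemannian metric on $S$ and lift it to the universal covering $\pi:\wt S\to S$. A deck transformation $T$ has a homology class $[T]\in H_1(S,\Z)$. A \emph{natural lift} of $f\in\diff^1_0(S)$ is a lift commuting with all deck transformations. It is unique in higher genus, and unique up to integer translations on the torus. We only use natural lifts, and we choose them continuously along paths. A $C^r$ family is a $C^r$ map $I\times S\to S$, $(t,x)\mapsto f_t(x)$, with $I$ a compact interval.

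A \emph{saddle} is a hyperbolic periodic saddle point, and $\Orb(Q)$ is the orbit of $Q$. The continuation of a hyperbolic object keeps its name. A \emph{homoclinic tangency} of $Q$ is a non-transverse intersection of $W^u(\Orb(Q))$ and $W^s(\Orb(Q))$. The \emph{basin} of a sink $w$ of period $N$ is the open disk $\{x: f^{jN}(x)\to w\}$. For a source we use $f^{-1}$.

\subsection{Prime ends}\label{sec:pe}

An invariant open disk $D$ is compactified by its circle of prime ends, and $f|_D$ extends to this circle. The rotation number of the extension is the \emph{prime ends rotation number} of $D$. We use three standard facts \cite{Ma}. An arc in $D$ landing at a point of $\partial D$ determines a prime end. Two arcs landing at the same point determine the same prime end if they can be joined within $D$ in every neighborhood of that point. Finally, arcs which are disjoint except for a common initial point, and land at distinct points, determine distinct prime ends in the same cyclic order as the arcs.

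\subsection{Rotation sets}\label{sec:rot}

Integration of harmonic $1$-forms gives a Lipschitz map $h:\wt S\to H_1(S,\R)$ with harmonic coordinates and $h\circ T=h+[T]$. On the flat torus, $h$ is the identity. The function $h\circ\wt f-h$ descends to $S$, and its integral with respect to an invariant probability measure is the \emph{rotation vector} of that measure. The set $\rho(\wt f)$ of all these vectors is compact and convex, and it depends upper semicontinuously on $\wt f$. For a linear form $\xi$ on $H_1(S,\R)$,
\begin{equation}\label{eq:support}
\max\xi(\rho(\wt f))=\lim_{n\to\infty}\frac1n\max_{x\in\wt S}\xi\bigl(h(\wt f^n(x))-h(x)\bigr).
\end{equation}

In general, $\rho(\wt f)$ is the convex hull of the Misiurewicz--Ziemian rotation set. The two sets coincide on the torus \cite{MZ1}, where $\rho(\wt f)$ is moreover continuous at maps for which it has interior \cite{MZ2}. They also coincide for $f\in\FM^2(S)$, and then every rational interior vector is realized by a periodic orbit (\cite[theorem 3]{AJ} and \cite[Section 2.3]{AK}).

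\subsection{Saddles with a full mesh}\label{sec:mesh}

A saddle $Q$ has a \emph{full mesh} if it has an unstable branch $\alpha^u$ and a stable branch $\alpha^s$ such that each lift of $\alpha^u$ has a topologically transverse intersection with each lift of $\alpha^s$. In higher genus we also require the lifts of $Q$ to be $\wt f$-periodic. The set $\FM^r(S)$ is open \cite{AK}. In higher genus it is the space $\FM^r_0(S)$ of that paper.

For such a saddle there are $m\geq1$ and a natural lift $F$ of $f^m$ which fixes the lifts of $Q$ and preserves their branches. We call $F$ an \emph{adapted lift}. Then $\rho(F)=m\rho(\wt f)-v$ for some $v\in H_1(S,\Z)$. We fix a lift $\wt Q$, and $\wt\alpha^u,\wt\alpha^s$ denote the lifted branches at $\wt Q$.

\begin{theorem}[\cite{A1,AJ}]\label{th:exist}
Let $f\in\diff^2_0(S)$. On the torus, assume that the rotation set has nonempty interior. In higher genus, assume that finitely many closed geodesics cut $S$ into disks, and that each of them, with each orientation, is freely homotopic to the trajectory of a periodic orbit under an isotopy from the identity. Then $f\in\FM^2(S)$.
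\end{theorem}

The mesh is \emph{transverse} if the intersections in its definition can be taken transverse. Fix a finite symmetric generating set $\{T_i\}$ of the deck group. By the $\lambda$-lemma, for a transverse full mesh it suffices that $\wt\alpha^u$ meet each $T_i\wt\alpha^s$ transversely. So having a transverse full mesh is a $C^1$-open property of a saddle. Topologically transverse intersections persist, so any full mesh becomes transverse for all nearby Kupka--Smale maps.

For a transverse full mesh, $W^u(\wt Q)$ and $W^s(\wt Q)$ accumulate on every lift of $Q$. Also $0$ is interior to $\rho(F)$, because the periodic orbits following the above intersections have rotation vectors which are positive multiples of the $[T_i]$. The next lemma is essentially in \cite[Section 6.1]{AK}.

\begin{lemma}\label{lem:unb}
Let $Q$ have a transverse full mesh and let $D$ be a periodic open disk. If $D$ meets $W^u(Q)$ or $W^s(Q)$, it is homotopically unbounded. It cannot meet both.
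\end{lemma}

\pf If $D$ meets $W^u(Q)$, the $\lambda$-lemma shows that $D$ contains arcs $C^1$-close to any compact arc of $W^s(Q)$. These have lifts of arbitrarily large diameter. The other case is symmetric. If $D$ meets both manifolds, it contains arcs $\beta^u,\beta^s$ with lifts such that $\wt\beta^u$ meets both $\wt\beta^s$ and $T\wt\beta^s$, for some $T\neq Id$. Then $T$ preserves a lift of $D$, which is impossible for a disk.\epf

Suppose now that $Q$ has a full mesh and no homoclinic tangency. Take $z\in\alpha^u\cap\alpha^s$. Let $\lambda^u\subset W^u(Q)$ be the arc from $Q$ to $f^{mk}(z)$, and let $\lambda^s\subset W^s(Q)$ be the arc from $Q$ to $f^{-mk}(z)$. Choose $k$ so large that their lifts at $\wt Q$ satisfy the following: $\wt\lambda^u$ crosses each $T_i\wt\lambda^s$ at interior points.

The set $\Gamma=\lambda^u\cup\lambda^s$ is a finite graph, and $\wt\Gamma=\pi^{-1}(\Gamma)$ is connected. No essential simple loop avoids $\Gamma$, since one of its lifts would separate two lifts of $Q$. Hence
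\begin{equation}\label{eq:cells}
\text{the components of }\wt S\setminus\wt\Gamma\text{ have uniformly bounded diameters.}
\end{equation}

\subsection{Results from hyperbolic theory}

The first result is due to Newhouse \cite{N2}. See \cite{Ro} and \cite[chapter 6]{PT} for other proofs, and \cite[chapter 3]{BDV} for the formulation in terms of the original saddle.

\begin{theorem}\label{th:newhouse}
Let $2\leq r\leq\infty$, and let $Q$ be a saddle of $f\in\diff^r(S)$ with a homoclinic tangency. Every $C^r$-neighborhood of $f$ contains a nonempty open set in which the continuation of $Q$ has a homoclinic tangency for a dense subset of maps.
\end{theorem}

The second is the usual consequence of Katok's closing lemma (\cite{Ka} and the supplement to \cite{KH}). It is obtained by closing typical orbit segments which start and end in a small piece of one Pesin block.

\begin{theorem}\label{th:katok}
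An ergodic measure of positive entropy for a $C^2$ diffeomorphism of $S$ is a weak limit of the measures carried by a sequence of pairwise homoclinically related saddle orbits.
\end{theorem}

A \emph{horseshoe} is an infinite, transitive, locally maximal and totally disconnected hyperbolic set. Finitely many homoclinically related saddles, together with finitely many of their transverse homoclinic orbits, lie in a common horseshoe \cite{N3}. With the exception of finitely many orbits, a periodic point of a horseshoe $\Lambda$ has points of $\Lambda$ in all four of its branches \cite{NP}.

\section{Meshes, horseshoes and the rotation set}

In this section $Q$ has a full mesh and no homoclinic tangency, and $F$ is an adapted lift. Put $\sigma(\xi)=\max\xi(\rho(F))$ and
$$\Sigma_n=\{T\in Deck(\pi): F^n(\wt\lambda^u)\cap T\wt\lambda^s\neq\emptyset\}.$$
This finite set contains the identity.

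\begin{lemma}\label{lem:formula}
For every linear form $\xi$, we have $\sigma(\xi)=\lim_n\frac1n\max\{\xi[T]:T\in\Sigma_n\}$.
\end{lemma}

\pf Let $\Delta_n(x)=\xi(h(F^n(x))-h(x))$. By (\ref{eq:support}), it suffices to show that $\max\Delta_n$ and $\max_{T\in\Sigma_n}\xi[T]$ differ by a bounded amount. If $T\in\Sigma_n$, some point of $\wt\lambda^u$ has $\Delta_n=\xi[T]+O(1)$. This gives one inequality.

For the other, let $x$ lie in a component $\Omega$ of $\wt S\setminus\wt\Gamma$. The function $\xi\circ h$ is harmonic, so its maximum on $F^n(\overline\Omega)$ is attained on $F^n(\partial\Omega)$. By (\ref{eq:cells}), $\Delta_n(x)\leq\Delta_n(y)+O(1)$ for some $y\in\wt\Gamma$. After a deck transformation, $y\in\wt\lambda^u\cup\wt\lambda^s$.

If $y\in\wt\lambda^s$, then $\Delta_n(y)=O(1)$. If $y\in\wt\lambda^u$, follow the arc $F^n(\wt\lambda^u)$ from $F^n(y)$ towards $\wt Q$ until its first point $y'$ in $\wt\Gamma$. The distance from $F^n(y)$ to $y'$ is bounded, by (\ref{eq:cells}). Distinct lifts of $W^u(Q)$ are disjoint, so either $y'\in\wt\lambda^u$ or $y'\in T\wt\lambda^s$ with $T\in\Sigma_n$. In both cases $\Delta_n(y)\leq\max_{T\in\Sigma_n}\xi[T]+O(1)$.\epf

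Choose a closed neighborhood $B$ of $\wt Q$, disjoint from its translates, with $C^0$ coordinates $[-1,1]^2$ in which $F(x,y)=(x/2,2y)$ for $|y|\leq1/2$. A \emph{$u$-arc} of $TB$ is an arc in $TB$ which joins its top to its bottom and lies in a lift of $W^u(Q)$. An \emph{$s$-arc} joins the left and right sides and lies in a lift of $W^s(Q)$.

\begin{lemma}\label{lem:uniform}
There is $C>0$ such that for every $L>0$ there is $N\geq 1$ with the following property. If $\beta$ is an arc of diameter at least $C$ in a lift of $W^u(Q)$, and $d(\beta,T\wt Q)\leq L$, then $F^N(\beta)$ contains a $u$-arc of $TB$. The same holds for $W^s(Q)$, $F^{-N}$ and $s$-arcs.
\end{lemma}

\pf The linear form of $F$ gives the following observation. If an arc in $B$ joins $\{y\leq-\delta\}$ to $\{y\geq\delta\}$ and $2^{-j}\leq\delta$, then its image under $F^j$ contains an arc in $B\cap\{|x|\leq2^{-j}\}$ from top to bottom.

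Given $T$, some iterate of $F$ sends an interval of the vertical axis of $B$ into the interior of $TB$, with endpoints on opposite sides of the horizontal axis. The same is true for arcs close to this interval. Using the observation in $B$ and then in $TB$, we obtain:

\vskip0.1truecm
(i) For all sufficiently large $j$, depending only on $T$, the image under $F^j$ of any $u$-arc of $B$ contains a $u$-arc of $TB$.
\vskip0.1truecm

For the rest of this proof, replace $\Gamma$ by an iterate so that $\wt\lambda^s$ lies in the interior of $B$. Extend $\lambda^u$ slightly at both ends, so that it crosses the horizontal axis at each point of $\lambda^u\cap\lambda^s$. These points include the ends of $\lambda^s$ and cut it into finitely many edges. Each edge is the middle line of a thin rectangle in $\pi(B)$ whose left and right sides are in $\lambda^u$, and which does not meet $\lambda^u$ elsewhere. The tops and bottoms of these rectangles lie in $\{y\geq\delta\}$ and $\{y\leq-\delta\}$ for some $\delta>0$.

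Consider a path which avoids $\pi^{-1}(\lambda^u)$ and crosses no lifted rectangle from top to bottom. It can be pushed off $\wt\Gamma$ by modifications inside the rectangles. By (\ref{eq:cells}), its diameter is at most some constant $C_0$.

An arc $\beta$ in a lift of $W^u(Q)$ meets at most one lift of $\lambda^u$, and does so in a subarc. So if its diameter is at least $C=2C_0+\operatorname{diam}\wt\lambda^u+1$, it crosses a rectangle in some $T'B$. By the observation, a fixed iterate of $\beta$ contains a $u$-arc of $T'B$.

Now suppose $d(\beta,T\wt Q)\leq L$. Pass to a subarc of diameter exactly $C$ with the same property. Then $T^{-1}T'$ belongs to a finite set depending only on $L$, and (i) gives the conclusion for all large $N$. The stable case is symmetric.\epf

\begin{lemma}\label{lem:saddles}
Assume that $f$ is $C^2$ and Kupka--Smale. For every linear form $\xi$ and every $\epsilon>0$, some saddle homoclinically related to $Q$ has a rotation vector for $F$ on which $\xi$ exceeds $\sigma(\xi)-\epsilon$.
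\end{lemma}

\pf If $\sigma(\xi)=0$ we take $Q$, so assume $\sigma(\xi)>0$. Fix $T_0$ with $[T_0]\neq0$, and let $N$ be given by lemma \ref{lem:uniform} for
$$L=\operatorname{diam}\wt\lambda^u+\operatorname{diam}\wt\lambda^s+d(\wt Q,T_0\wt Q).$$
By lemma \ref{lem:formula}, for large $n$ there is $T\in\Sigma_n$ with $\xi[T]=n\sigma(\xi)+o(n)$. In particular $T\wt Q$ is far from $\wt Q$.

The arc $F^{-n}(T\wt\lambda^s)$ contains $T\wt Q$ and meets $\wt\lambda^u$. Hence $F^{-n-N}(T\wt\lambda^s)$ contains an $s$-arc of $B$. Any $u$-arc $\beta$ of $B$ meets this $s$-arc and also the horizontal axis. So $F^{n+N}(\beta)$ meets both $T\wt\lambda^s$ and $B$. Set $\ell=n+2N$. By lemma \ref{lem:uniform} again, $F^\ell(\beta)$ contains a $u$-arc of $TB$ and a $u$-arc of $TT_0B$.

It follows that for every sequence $(a_j)$ in $\{T,TT_0\}$ there is $x\in B$ with $F^{j\ell}(x)\in a_1\cdots a_jB$ for all $j\geq1$. All such points project to a compact set which is forward invariant under $f^{m\ell}$ and factors onto the one-sided full shift on two symbols. Lift the Bernoulli measure with weights $(1-p,p)$, where $p$ is irrational, to an ergodic measure for $f^{m\ell}$. This measure has positive entropy. Its rotation vector, normalized for $F$, is
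$$\omega=([T]+p[T_0])/\ell .$$
The vector $\omega$ is not rational, and $\xi(\omega)>\sigma(\xi)-\epsilon$ if $n$ is large.

Theorem \ref{th:katok} gives homoclinically related saddles whose rotation vectors converge to $\omega$. These vectors are rational, so they are not eventually constant. We can therefore pick a saddle $P\notin\Orb(Q)$ satisfying the required inequality and related to a saddle $P'$ with a different rotation vector.

Take lifts and a point $x\in W^u(\wt P)\cap W^s(\wt P')$, replacing $P'$ by an iterate if necessary. Then $d(F^j(x),F^j(\wt P))\to\infty$. When $j$ is a multiple of the period of $P$, both points lie on a deck translate of $W^u(\wt P)$. So $W^u(\wt P)$ is unbounded and meets $\wt\Gamma$. As $W^u(P)$ avoids $\lambda^u$, it meets $\lambda^s$. In the same way $W^s(P)$ meets $\lambda^u$. Both intersections are transverse because $f$ is Kupka--Smale.\epf

Fix a rational vector $\rho$ and put $\mathcal L=H_1(S,\Z)+\Z\rho$. A closed pseudo-orbit $c$ of length $|c|$ with small jumps lifts to a pseudo-orbit of $\wt f$ joining a point $x$ to some $T(x)$. We define its \emph{excess} by
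$$\psi(c)=[T]-|c|\rho\in\mathcal L.$$
The excess is unchanged by small displacements of the points or of the map, and it is additive under concatenation. A periodic orbit has rotation vector $\rho$ exactly when its excess is zero.

Given a horseshoe $\Lambda\ni Q$, code it by a Markov partition into very small rectangles. A \emph{loop} of $\Lambda$ is a closed path in the transition graph, based at the rectangle containing $Q$. A loop represents a periodic point, so it has an excess. We write $c_Q$ for the loop of length $m$ which represents $Q$.

\begin{proposition}\label{prop:horseshoe}
Assume that $f$ is $C^2$ and Kupka--Smale, and that the rational vector $\rho$ is interior to $\rho(\wt f)$. Then $Q$ belongs to a horseshoe $\Lambda$ such that:
\begin{enumerate}
\item every element of $\mathcal L$ is the excess of a loop of $\Lambda$;
\item some loop $c_P$ of excess zero represents a point $P$ such that both stable branches of $P$ meet $W^u(\Orb(Q))$ transversely, and both unstable branches meet $W^s(\Orb(Q))$ transversely.
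\end{enumerate}
These properties persist under $C^1$-small perturbations.
\end{proposition}

\pf By lemma \ref{lem:saddles}, $\rho$ is interior to the convex hull of the rotation vectors of finitely many saddles related to $Q$. Let $\Lambda$ be a horseshoe containing these saddles, the projection of a point of each $\wt\alpha^u\cap T_i\wt\alpha^s$, and a point of $W^u(Q)\cap W^s(f(Q))$. The last set is nonempty: if $f(Q)\neq Q$, then $W^s(f(Q))$ has unbounded lifts and avoids $\lambda^s$, so it meets $\lambda^u$.

The excesses of loops form a semigroup $\Psi\subset\mathcal L$. Loops which wind many times around the chosen saddles show that every nonzero linear form is positive somewhere on $\Psi$. So for $a\in\Psi\setminus\{0\}$, the vector $-a$ is a nonnegative combination of elements of $\Psi$. All these vectors are rational, so the coefficients can be taken rational, and $-ja\in\Psi$ for some integer $j\geq1$. Then $-a=(j-1)a-ja\in\Psi$. Thus $\Psi$ is a group.

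It contains $\psi(c_Q)=v-m\rho$. A loop of length $jm$ following the homoclinic orbit associated with $T_i$ has excess $[T_i]+j\psi(c_Q)$. Hence $\Psi$ contains $H_1(S,\Z)$ and $m\rho$. A loop following the chosen orbit in $W^u(Q)\cap W^s(f(Q))$ has length congruent to $-1$ modulo $m$. Therefore $\rho\in\Psi$, which proves item 1.

Every loop can now be extended to a loop of excess zero. So the periodic orbits represented by loops of excess zero are dense in $\Lambda$, and there are infinitely many of them. One such point $P$ has points of $\Lambda$ in all four branches. Item 2 follows, since the invariant manifolds of $\Orb(Q)$ are dense in the invariant laminations of $\Lambda$. Persistence is clear, because the coding and the transverse intersections persist.\epf

\section{Main technical result}

Let $r\geq2$. Call an open set $\mathcal U\subset\diff^r_0(S)$ \emph{wild} if on $\mathcal U$ we can choose continuously a natural lift and a saddle $Q$ with a transverse full mesh, so that $Q$ has a homoclinic tangency for a dense subset of $\mathcal U$.

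For a rational vector $\rho$ and $k\geq1$, let $\mathcal G(\rho,k)$ be the set of maps in $\mathcal U$ having a hyperbolic sink or source, of period larger than $k$ and rotation vector $\rho$, whose basin meets $W^u(\Orb(Q))\cup W^s(\Orb(Q))$. This condition is $C^1$-open. By lemma \ref{lem:unb}, such a basin is homotopically unbounded.

\begin{theorem}\label{th:tech}
Let $\mathcal U$ be wild and let $f\in\mathcal U$ be Kupka--Smale. If the rational vector $\rho$ is interior to $\rho(\wt f)$, then $f$ is in the $C^r$-closure of $\mathcal G(\rho,k)$ for every $k$.
\end{theorem}

\pf Take $\Lambda$, $P$ and $c_P$ from proposition \ref{prop:horseshoe}, and put $p=|c_P|$. Perturb $f$ so that $|\det Df^p(P)|\neq1$. Perturb it again, keeping this inequality, so that $Q$ has a homoclinic tangency. We still call the map $f$. Passing to inverses if necessary, assume $|\det Df^p(P)|<\theta<1$. Fix also $A>\max(1,\max|\det Df|)$.

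By item 2 of the proposition and the $\lambda$-lemma, $P$ is interior to arbitrarily small rectangles with sides in $W^u(\Orb(Q))\cup W^s(\Orb(Q))$. Fix one on which $|\det Df^p|<\theta$. Every $g$ which is $C^1$-close to $f$ then has such a rectangle $R_g$, whose interior contains a fixed neighborhood $V_P$ of $P$, and
\begin{equation}\label{eq:jac}
|\det Dg^p|<\theta\ \text{ on }R_g,\qquad |\det Dg|<A\ \text{ on }S.
\end{equation}

\vskip0.1truecm
\noindent{\bf Step 1: an almost closed orbit of excess zero.} Let $U$ be a neighborhood of $\Lambda$ carrying stable and unstable cone fields, in which the shadowing lemma holds. On the orbit of tangency choose $z\in W^u(Q)$ and $z'=f^{j_0}(z)\in W^s(Q)$, with $j_0>0$, so that the past of $z$ and the future of $z'$ stay well inside $U$. The point $z'$ is not in $\Lambda$ and is isolated in the closure of its orbit. So there is a small ball $V$ around $z'$ whose closure avoids $\Lambda$ and the rest of $\overline{\Orb(z')}$.

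For large $n$, let $e_n$ be the closed pseudo-orbit which follows $z'$ up to $f^{nm}(z')$, jumps to $f^{-nm}(z)$, and follows this point up to $z'$. Choose a loop $c_n$ with
$$\psi(c_n)=-\psi(e_n)-2n\psi(c_Q).$$
At the jump, insert the periodic orbit represented by $c_Q^n\,c_n\,c_P^M\,c_Q^n$, where $M$ will be chosen below. The resulting closed pseudo-orbit has excess zero. Its jumps tend to $0$ as $n\to\infty$, uniformly in $M$. Let $N$ be its length.

Its part from $z'$ to $z$ lies in $U$, so it is shadowed by the orbit of a point $w$. As $n\to\infty$, uniformly in $M$, we have $w\to z'$, $f^{N-j_0}(w)\to z$ and $f^N(w)\to z'$. Moreover $f^j(w)\notin V$ for $0<j<N$.

While following $c_P^M$, this orbit visits $V_P$ at $M'$ consecutive times spaced by $p$, where $M-M'$ is bounded. So $N-pM'$ is bounded in terms of $n$ only. Choose $M=M(n)$ so large that
\begin{equation}\label{eq:M}
\theta^{M'}A^{N-pM'}<1.
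\end{equation}

\vskip0.1truecm
\noindent{\bf Step 2: closing it into a sink.} Use a chart on $V$ in which the line $E=T_{z'}W^s(Q)$ is horizontal, and let $L_n$ be the matrix of $Df^N(w)$.

Pull back a vector of the stable cone at $f^{N-j_0}(w)$. This gives a unit vector at $w$ whose image under $L_n$ tends to zero, and whose direction tends to $E$. On the other hand, a unit vector in the unstable cone at $w$ is expanded by a factor tending to infinity. The direction of its image tends to $Df^{j_0}(T_zW^u(Q))$, which equals $E$ because of the tangency. So every limit of $L_n/\|L_n\|$ has kernel and image equal to $E$. It is therefore one of the matrices
$$L_\infty=\pm\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
If $\mathrm{Rot}_\tau$ is the rotation by the angle $\tau$, then $\operatorname{tr}(\mathrm{Rot}_\tau L_\infty)=\pm\sin\tau$, which changes sign at $0$. Hence there are angles $\tau_n\to0$ with $\operatorname{tr}(\mathrm{Rot}_{\tau_n}L_n)=0$.

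Consider the rigid motion with linear part $\mathrm{Rot}_{\tau_n}$ which sends $f^N(w)$ to $w$. Cut it off with a fixed bump function to get a diffeomorphism $\kappa_n$, supported in $V$ and equal to this motion on a fixed neighborhood of $z'$. Then $\kappa_n\to Id$ in the $C^\infty$ topology, so $g=\kappa_n\circ f$ tends to $f$ in the $C^r$ topology.

For large $n$, the point $w$ is $g$-periodic with least period $N>k$. Its excess is zero, so its rotation vector is $\rho$. The matrix $Dg^N(w)$ has zero trace. By (\ref{eq:jac}) and (\ref{eq:M}), its determinant has modulus less than one. So $w$ is a hyperbolic sink.

\vskip0.1truecm
\noindent{\bf Step 3: its basin meets the mesh.} Let $D$ be the basin of $w$, and suppose that $D$ avoids $W^u(\Orb(Q))\cup W^s(\Orb(Q))$. Then no iterate of $D$ meets $\partial R_g$. Being connected, $g^j(D)$ is contained in $R_g$ at each of the $M'$ times found in step 1. By (\ref{eq:jac}) and (\ref{eq:M}), $|\det Dg^N|<1$ at every point of $D$. This is impossible, since $g^N(D)=D$ and $D$ has finite positive area. Thus $g\in\mathcal G(\rho,k)$.\epf

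\section{On generic one-parameter families}

\begin{lemma}\label{lem:families}
Let $\mathcal N\subset\diff^r_0(S)$ be open and let $\mathcal R$ be residual in $\mathcal N$. For a $C^r$-generic family $(f_t)_{t\in I}$, the open set $I_{\mathcal N}=\{t:f_t\in\mathcal N\}$ has the following properties:
\begin{enumerate}
\item if $f_t\in\overline{\mathcal N}$, then $t\in\overline{I_{\mathcal N}}$;
\item $f_t\in\mathcal R$ for $t$ in a residual subset of $I_{\mathcal N}$.
\end{enumerate}
\end{lemma}

\pf If $g\to f_s$, the family $(g\circ f_s^{-1}\circ f_t)_{t\in I}$ tends to $(f_t)_{t\in I}$ and equals $g$ at $t=s$. For $J$ in a countable basis of $I$, let $\mathcal E_J$ be the open set of families with $f_t\in\mathcal N$ for some $t\in J$. By the first remark, a family with $f_s\in\overline{\mathcal N}$ for some $s\in J$ lies in $\overline{\mathcal E_J}$. A generic family avoids all the boundaries $\partial\mathcal E_J$. This proves item 1.

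Item 2 is the lemma of \cite[Section 5]{AK}. Indeed, let $\mathcal W\subset\diff^r_0(S)$ be open and dense. By the same remark, a generic family has $f_s\in\mathcal W$ for all rational $s$, hence for an open and dense set of parameters. Apply this to countably many such sets whose intersection with $\mathcal N$, taken together, is contained in $\mathcal R$.\epf

\section{A twist map with a one-way barrier}

Let $G(y)=3y+\sin2\pi y$ and
$$\Phi_c(x,y)=(y,\;G(y)+c-2x).$$
This map has Jacobian $2$ and induces a diffeomorphism of the cylinder $\mathbb A=\R^2/\Z(1,1)$ which preserves each end. We regard $y-x$ as the height.

A \emph{monotone curve} is the graph of a periodic $1$-Lipschitz function giving $y-x$ in terms of $x+y$. It projects to an essential Jordan curve in $\mathbb A$. If $(x,y)$ belongs to a monotone curve, then every $(x',y')$ with $x'<x$ and $y'>y$ lies strictly above the curve.

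\begin{proposition}\label{prop:twist}
For each irrational $\alpha$ there are a map $\Phi=\Phi_c$, a monotone curve $\gamma$, and a strictly increasing, right-continuous function $u$ with $u(s+1)=u(s)+1$, such that:
\begin{enumerate}
\item the points $p(s)=(u(s),u(s+\alpha))$ lie in $\gamma$, and $\Phi(p(s))=p(s+\alpha)$;
\item $\Phi$ maps the closed region below $\gamma$ into itself;
\item some point of $\gamma$ is mapped strictly below $\gamma$;
\item some point $z\in\mathbb A$ has a backward orbit which stays strictly above $\gamma$, converges to $\gamma$, and accumulates on $p(0)$.
\end{enumerate}
\end{proposition}

\pf For $0<\epsilon<1$ we first solve
\begin{equation}\label{eq:hull}
u(s+\alpha)+2u(s-\alpha)-G(u(s))-c=\epsilon u'(s).
\end{equation}
Let $\mathcal K$ be the compact convex set of nondecreasing $(1+10/\epsilon)$-Lipschitz functions with $u(0)=0$ and $u(s+1)=u(s)+1$. Since $G'<10$, for $u\in\mathcal K$ the function
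$$H(s)=u(s+\alpha)+2u(s-\alpha)+10u(s)-G(u(s))$$
is nondecreasing, and $H(s+1)=H(s)+10$. Define
$$\hat u(s)=\frac1\epsilon\int_0^\infty e^{-10\tau/\epsilon}H(s-\tau)\,d\tau-\frac c{10},$$
with $c$ chosen so that $\hat u(0)=0$. Then $\hat u(s+1)=\hat u(s)+1$ and $\epsilon\hat u'+10\hat u=H-c$. Also
$$\epsilon\hat u'(s)=\frac{10}\epsilon\int_0^\infty e^{-10\tau/\epsilon}\bigl(H(s)-H(s-\tau)\bigr)\,d\tau\in(0,10+\epsilon].$$
So $u\mapsto\hat u$ is a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $u_\epsilon$. This solves (\ref{eq:hull}) with some $c=c_\epsilon$, and $u_\epsilon'>0$. Integration over $[0,1]$ shows that $c_\epsilon$ is bounded.

The set $\gamma_\epsilon=\{(u_\epsilon(s),u_\epsilon(s+\alpha)):s\in\R\}$ is a monotone curve, and
$$\Phi_{c_\epsilon}(u_\epsilon(s-\alpha),u_\epsilon(s))=\bigl(u_\epsilon(s),\,u_\epsilon(s+\alpha)-\epsilon u_\epsilon'(s)\bigr).$$
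Hence $\Phi_{c_\epsilon}$ maps the region below $\gamma_\epsilon$ into itself.

Along a sequence $\epsilon\to0$ we may assume that $c_\epsilon\to c$ and that $\gamma_\epsilon$ converges uniformly to a monotone curve $\gamma$. By Helly's theorem, we may also assume that $u_\epsilon$ converges almost everywhere to a nondecreasing right-continuous function $u$. Item 2 follows. Since $\int_0^1|\epsilon u_\epsilon'|=\epsilon$, we get
$$u(s+\alpha)+2u(s-\alpha)=G(u(s))+c\qquad\text{and}\qquad p(s)\in\gamma$$
for almost every $s$, and then for every $s$ by right-continuity. This is item 1.

If $u$ were constant on an open interval, the last equation and monotonicity would make it constant on the translates of that interval by $\pm\alpha$. By induction and the irrationality of $\alpha$, it would be locally constant everywhere, which is absurd. So $u$ is strictly increasing.

Suppose that $\Phi(\gamma)\subset\gamma$. Given $y_1<y_2$, take $(x_i,y_i)\in\gamma$ and write $\Phi(x_i,y_i)=(y_i,y_i')$. Monotonicity of $\gamma$ gives $x_1\leq x_2$ and $y_1'\leq y_2'$. As $G(y_i)+c=y_i'+2x_i$, the function $G$ would be nondecreasing, and it is not. This proves item 3.

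The image of Lebesgue measure on $\R/\Z$ under $p$ is an ergodic measure with compact support. Its Lyapunov exponents add up to $\log2$, so one of them is positive. By the unstable manifold theorem of Pesin and Ruelle \cite{Ru}, some $p(s)$ is an interior point of a regular $C^1$ arc whose backward iterates have lengths tending to zero. This arc contains a point $(x_0,x_1)$ with $x_j>u(s+j\alpha)$ for $j=0$ or for $j=1$. Write its orbit in $\R^2$ as $(x_n,x_{n+1})$. Then
\begin{equation}\label{eq:asym}
x_n-u(s+n\alpha)\to0\qquad\text{as }n\to-\infty.
\end{equation}
By right-continuity, $x_j>u(s'+j\alpha)$ for some $s'>s$.

Suppose that $(x_n,x_{n+1})$ is on or below $\gamma$ for all $n\leq0$. We claim that $x_n>u(t+n\alpha)$ for all $t<s'$ and all $n\leq j$. This holds for $n=j$. If it holds for $n$, then $x_{n-1}\geq u(t+(n-1)\alpha)$ for all $t<s'$, since otherwise comparison with $p(t+(n-1)\alpha)$ would put $(x_{n-1},x_n)$ strictly above $\gamma$. These inequalities are strict because $u$ is strictly increasing. This proves the claim.

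For a fixed $t\in(s,s')$, the increments $u(\tau+t-s)-u(\tau)$ have a positive lower bound, since $u$ is strictly increasing and commutes with integer translations. So the claim contradicts (\ref{eq:asym}). Therefore some $z=(x_n,x_{n+1})$ is strictly above $\gamma$, and by item 2 so is its whole backward orbit. By (\ref{eq:asym}) and right-continuity, this orbit converges to $\gamma$ and accumulates on $p(0)$ in $\mathbb A$.\epf

\section{Proofs of the main results}

\subsection{Proof of theorem B}

Assume that no saddle with a full mesh has a homoclinic tangency, for any $t$. It suffices to show that the rotation set is constant near each $t_0\in I$.

Choose a saddle $Q$ of $f_{t_0}$ with a full mesh, which is then transverse. Choose $z$, $\lambda^u$ and $\lambda^s$ as in Section \ref{sec:mesh}. On a small compact interval $J$ around $t_0$ these objects have continuations $Q_t$, $z_t$, $\lambda^u_t$, $\lambda^s_t$ with the same properties. In particular $Q_t$ has a full mesh, so all its homoclinic points are transverse. By lemma \ref{lem:formula}, it is enough to prove that each set $\Sigma_n$ is independent of $t\in J$.

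Parametrize the branches $\alpha^u_t$ and $\alpha^s_t$ by arc length, starting at $Q_t$. We get injective immersions $u_t,s_t:[0,\infty)\to S$ which depend continuously on $t$ in the $C^1$ topology on compact sets. Consider the closed set
$$X=\{(t,x,y)\in J\times[0,\infty)^2:\ u_t(x)=s_t(y)\}.$$
By transversality and the implicit function theorem, the projection $X\to J$ is a local homeomorphism. So each point of $X$ lies on a unique maximal continuous section $t\mapsto(x(t),y(t))$, defined on a relatively open subinterval of $J$. Two distinct maximal sections never meet. Since $u_t$ and $s_t$ are injective, they have different $x$-coordinates and different $y$-coordinates wherever both are defined. Thus they keep their order in each coordinate.

The arc $f_t^{mn}(\lambda^u_t)$ ends at the homoclinic point $f_t^{m(k+n)}(z_t)=u_t(x^*(t))$. The arc $\lambda_t^s$ ends at the homoclinic point $f_t^{-mk}(z_t)=s_t(y^*(t))$. Each of these two points defines a section on all of $J$. Consequently, a section which satisfies
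$$x(t)\leq x^*(t),\qquad y(t)\leq y^*(t)$$
at one parameter satisfies these inequalities throughout its domain. It then stays in a compact subset of $X$, so it is defined on all of $J$.

These sections describe exactly the points of $f_t^{mn}(\lambda^u_t)\cap\lambda^s_t$. Along each of them, the deck transformation $T$ with $\wt u_t(x)=T\wt s_t(y)$ is constant, where the lifts start at $\wt Q_t$. Hence $\Sigma_n$ does not depend on $t$.\epf

\subsection{Proof of theorem C}

Let $\mathcal N$ be the union of all wild open sets. Suppose that a saddle of $f$ with a full mesh has a homoclinic tangency. Theorem \ref{th:newhouse} gives open sets arbitrarily close to $f$ in which tangencies of that saddle are dense. Each contains a Kupka--Smale map, for which the mesh is transverse, and a small neighborhood of this map is wild. So $f\in\overline{\mathcal N}$. The open set $\FM^r(S)\setminus\overline{\mathcal N}$ is locally path connected, and item 1 now follows from theorem B.

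The set $\mathcal N$ is a countable union of wild sets, so it suffices to prove item 2 in one wild set $\mathcal U$. A generic $f\in\mathcal U$ is Kupka--Smale and avoids the boundaries of the countably many open sets $\mathcal G(\rho,k)$. Its rotation set has nonempty interior, as the mesh is transverse. If a rational vector $\rho$ is interior to it, theorem \ref{th:tech} gives $f\in\overline{\mathcal G(\rho,k)}$, and hence $f\in\mathcal G(\rho,k)$, for every $k$. The periods of the corresponding sinks or sources are unbounded, so there are infinitely many of them. Their basins are unbounded by lemma \ref{lem:unb}, for a reason which is $C^1$-open.\epf

\subsection{Proof of theorems A and A'}

Apply lemma \ref{lem:families} to the open set and the residual set of theorem C. Suppose that $f_{t^*}\in\FM^r(S)$ and that the rotation set of the family is not locally constant at $t^*$. By item 1 of theorem C, $f_{t^*}\in\overline{\mathcal N}$. So $t^*$ is accumulated by open intervals contained in $I_{\mathcal N}$, and $(*)$ holds on a residual subset of each. This proves theorem A'. Together with theorem \ref{th:exist}, it also proves the last assertion of theorem A.

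It remains to find such a $t^*$ under the hypotheses of theorem A. The set of parameters for which the rotation set has interior is open and nonempty. Let $I_0$ be one of its components. If the rotation set were constant on $I_0$, upper semicontinuity would make $I_0$ closed. Then $I_0=I$, contrary to the hypothesis. So the rotation set is not locally constant at some $t^*\in I_0$.\epf

\subsection{Proof of the corollary}

Let $r\geq2$. The set $W$ of parameters for which $\rho$ is interior to $\rho(\wt f_t)$ is open. On the torus this follows from \cite{MZ2}. In higher genus, every rational interior vector is realized by a periodic orbit. In a generic family, all periodic orbits of a given $f_t$, with at most one exception, continue to nearby parameters (\cite{Br}; see \cite[Section 5]{AK}). We can therefore surround $\rho$ by rotation vectors of orbits which continue, and openness follows from convexity.

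Let $(t',t_1]$ be the component of $W\cap[t_0,t_1]$ containing $t_1$. The rotation set is not constant on $(t',t_1)$, for otherwise upper semicontinuity would give $t'\in W$. By theorem A or A', property $(*)$ holds at some $t\in(t',t_1)$, with the persistence stated in theorem C. Choose $k$ of the orbits with rotation vector $\rho$. They survive, with unbounded basins, on an interval around $t$.

Now let $r=1$ and $S=\T^2$. Fix $\rho$, $k$ and rational parameters $a<b$. The lifted $C^1$ families for which $\rho$ is outside $\rho(\wt f_a)$ and interior to $\rho(\wt f_b)$ form an open set. Generic $C^2$ families are dense in it, and they satisfy the conclusion inside $(a,b)$ in a $C^1$-open way. Intersect over the countably many choices. Given $t_0<t_1$ as in the statement, we can take $a$ slightly larger than $t_0$ and $b$ slightly smaller than $t_1$.\epf

\subsection{Proof of theorem D}

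By pushing finitely many points along suitable closed curves, one obtains a smooth map satisfying the hypotheses of theorem \ref{th:exist}. After a Kupka--Smale perturbation and passage to an iterate, we have $f_0\in\diff^\infty_0(S)$ with a fixed saddle $Q$ with a transverse full mesh.

Let $Z$ consist of $Q$ and one transverse homoclinic orbit for each generator $T_i$. This set is compact, countable and invariant. If $\kappa$ is the end of an isotopy with compact support in $S\setminus Z$, then $Q$ still has a transverse full mesh for $\kappa\circ f_0$.

\vskip0.1truecm
\noindent{\bf Inserting the model.} Take $\Phi,\gamma,p,z$ from proposition \ref{prop:twist}. Identify $\mathbb A$ with $\R^2\setminus\{0\}$, with the lower end at the origin, and let $D_0$ be the open disk bounded by $\gamma$. By item 3, there is a point $w\notin\overline{D_0}$ with $\Phi(w)\in D_0$. We choose it outside the orbit of $z$. Replacing $z$ by its preimage, we may assume $\Phi(z)\notin\overline{D_0}$.

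Choose a smooth compact annulus whose interior contains $\gamma$, $w$ and the backward orbit of $\Phi(z)$. The restriction of $\Phi$ to this annulus extends to a smooth orientation-preserving embedding of the closed disk $E$ bounded by its outer circle. Place a larger disk, containing $E$ and its image, in $S\setminus Z$. This open surface is connected. By the disk theorem, we can compose $f_0$ with an isotopy compactly supported in $S\setminus Z$ so that the new map $f_1$ coincides on $E$ with the extended model. In particular $f_1(\overline{D_0})\subset\overline{D_0}$.

\vskip0.1truecm
\noindent{\bf Connecting it to the mesh.} Pick points $a\in W^u_{loc}(Q)\setminus Z$ and $a'\in W^s_{loc}(Q)\setminus Z$ very close to $Q$, and let
$$Y=Z\cup\overline{D_0}\cup\{f_1^{-n}(z),\,f_1^{-n}(a),\,f_1^{n+1}(a'):\ n\geq0\}.$$
This closed set is the union of a disk and a countable set, so its complement is connected. The complement contains $f_1(a)$, $f_1(z)$, $w$ and $a'$. Take an isotopy compactly supported in $S\setminus Y$ whose end $\kappa$ sends $f_1(a)$ to $w$ and $f_1(z)$ to $a'$. Set $f=\kappa\circ f_1$.

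The saddle $Q$ has a transverse full mesh for $f$, and $f=f_1$ on $\overline{D_0}$. We have $a\in W^u(Q)$ and $f^2(a)\in D_0$. We also have $z\in W^s(Q)$, and the backward orbit of $z$ is unchanged. So the invariant set $X=\overline{W^s(Q)}$ contains $p(0)$, and therefore all the points $x_n=p(n\alpha)=f^n(x_0)$.

The set $\overline{D_0}$ is forward invariant and does not contain $Q$, so the open set $D_0$ is disjoint from $X$. Let $D$ be the component of $S\setminus X$ containing $D_0$. Since $f(D_0)\subset D_0$, we have $f(D)=D$.

\vskip0.1truecm
\noindent{\bf The set $D$ is a maximal unbounded disk.} Every lift of $W^s(Q)$ accumulates on $\wt Q$, so $\pi^{-1}(X)$ is connected. A simple closed curve in $D$ cannot be essential, since one of its lifts would separate two lifts of $Q$. Its lifts are therefore Jordan curves, and the unbounded connected set $\pi^{-1}(X)$ lies outside each of them. Hence the curve bounds a disk in $D$. So $D$ is an open disk.

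It meets $W^u(Q)$, so it is homotopically unbounded by lemma \ref{lem:unb}. A larger periodic open disk would meet $\partial D\subset X$. It would then meet both $W^s(Q)$ and $W^u(Q)$, which the same lemma forbids.

\vskip0.1truecm
\noindent{\bf The rotation number.} Each $x_n$ belongs to $\gamma\cap\partial D$. An arc in $D_0$ landing at $x_n$ determines a prime end $\hat x_n$ of $D$. Since $D_0$ is a Jordan domain, $\hat x_n$ does not depend on the arc. Since $f(D_0)\subset D_0$, the map induced by $f$ sends $\hat x_n$ to $\hat x_{n+1}$.

Any three of the points $x_n$ can be reached by arcs in $D_0$ which are disjoint except for a common initial point. By Section \ref{sec:pe}, the $\hat x_n$ have the same cyclic order as the $x_n$ on $\gamma$. As $u$ is strictly increasing, this is the cyclic order of the points $n\alpha$ in $\R/\Z$. So the prime ends rotation number of $D$ is $\alpha$ or $-\alpha$, according to the orientation chosen for the identifications. In the second case, we start the construction with $-\alpha$.\epf

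\end{document}
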